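\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{A UNIFORM FORMULA FOR CONDITIONAL SOJOURN TIMES IN THE $M/M/1$-PS MODEL, AT ALL TRAFFIC INTENSITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $p_n(t)$ be the sojourn time density of a customer who finds $n$ others in an $M/M/1$ processor sharing queue with traffic intensity $\rho$. Zhen and Knessl approximated $p_n(t)$ in nine separate ranges, with $\rho<1$ fixed or $\rho\uparrow1$. We prove one formula that holds for all $n\ge0$, $t\ge0$ and $\rho>0$. Its relative error is at most an absolute constant times $\big(1+n+\rho^{1/3}t^{2/3}+(\rho-1)^+t\big)^{-1/2}$. The orders $n^{-1/2}$ and $t^{-1/3}$ in this bound are both attained.
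\end{abstract}

\section{Introduction}

Under processor sharing (PS), a discipline that goes back to Kleinrock \cite{KL}, a server divides its capacity evenly among the customers present. We consider the $M/M/1$-PS queue with traffic intensity $\rho$. Let $\mathbf V$ be the time that a tagged customer spends in the system, and let $\mathbf N$ be the number of other customers found on arrival. Our subject is the density $p_n(t)$ of $\mathbf V$ given $\mathbf N=n$.

Coffman, Muntz and Trotter \cite{CMT} found the transform of $\mathbf V$ given $\mathbf N$ and the service requirement, and Guillemin and Boyer \cite{GB} gave a spectral representation of the law of $\mathbf V$ given $\mathbf N$. Cohen \cite{CO} related $\mathbf V$ to the waiting time under service in random order. The work of Pollaczek \cite{PO} and Flatto \cite{FL} on that discipline therefore gives the tail of the stationary sojourn time for fixed $\rho<1$. Morrison \cite{MO} treated the stationary law in heavy traffic.

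The work closest to ours is that of Zhen and Knessl \cite{ZK}. Their Theorem 2.2 approximates $p_n(t)$ in five ranges of $(n,t)$ for fixed $\rho<1$, and their Theorem 2.3 does so in four ranges as $\rho\uparrow1$. Neighboring formulas are shown to match, but there is no error bound across the ranges. In both theorems one sub-range, case 4(b), is reached by continuing the formulas of the adjacent ones. For fixed $\rho>1$, Zhen, van Leeuwaarden and Knessl \cite{ZLK} obtained the algebraic tail of $p_n(t)$ in a perturbation analysis of the finite population model.

We prove a single approximation with an error bound that is uniform in all three parameters. It applies in the nine ranges of \cite{ZK} and everywhere between them. It also applies when $\rho\to0$, $\rho=1$, $\rho\downarrow1$ or $\rho\to\infty$, with no relation assumed among $n$, $t$ and $\rho$. It is a leading order result, so it does not contain the second terms that \cite{ZK} gives in two of its ranges.

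Several ingredients come from earlier work. Up to normalization, our functions $P_n$ and $Q_n$ are the functions $H_n$ and $G_n$ of \cite{ZK}, and the self-adjoint formulation is that of \cite{GB}. A saddle point near an algebraic singularity is handled with a parabolic cylinder integral, as in Bleistein \cite{BL}. Where the contour integral becomes difficult, we use an approximation of the ray type discussed in \cite[Section 6]{ZK}, and justify it by a Doob transform and a barrier function. For related asymptotic studies, see \cite{ZK2} on conditioning by the service time and \cite{ZK3} on general service distributions.

Section 2 states the results. Section 3 contains preliminary estimates and an exact representation. The main theorem is proved in Sections 4 and 5. Section 6 treats the sharpness of the error and two limiting cases.

\section{Summary of results}

We take the service rate to be $1$ and the arrival rate to be $\rho>0$. While the tagged customer is present, the number of others is a birth--death process with rates $\rho$ and $n/(n+1)$, killed at rate $1/(n+1)$. So for every $\rho$ the density is the bounded solution of
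\begin{equation}\label{ode}
p_n'=\rho\,p_{n+1}-(1+\rho)\,p_n+\frac n{n+1}\,p_{n-1},\qquad p_n(0)=\frac1{n+1}.
\end{equation}
Throughout the paper,
\[
m=n+1,\quad \kappa=1-\frac1{2m},\quad r=e^\omega=\sqrt\rho,\quad s=rt,\quad
c_0=\cosh(\omega^+),\quad \bar\eta=\arccosh\frac{c_0}\kappa ,
\]
where $x^+=\max(x,0)$. The approximation is a product of three factors.

\medskip\noindent\emph{The main factor.} For $\omega\le\eta<\bar\eta$ put
\[
c=\kappa\cosh\eta,\qquad g(v)=\cosh v-c,\qquad I_j=\int_\omega^\eta\frac{\cosh v}{g(v)^j}\,dv .
\]
Here $g>0$ on $[\omega,\eta]$, and the integrals are elementary. We determine $\eta$ from
\begin{equation}\label{saddle}
I_2=4s ,
\end{equation}
which has exactly one solution by Lemma \ref{geom}. With $W=1+2\kappa\,g(\eta)^2I_3\tanh\eta$, let
\begin{equation}\label{F}
F_n(t)=\frac1m\sqrt{\frac{g(\eta)}{g(\omega)\,W}}\;\exp\Big\{m(\eta-\omega)-2s\,g(\omega)-\frac12I_1\Big\}.
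\end{equation}

\noindent\emph{A parabolic cylinder factor.} Let
\begin{equation}\label{E}
E(a,b)=\sqrt{\frac{a+b}{2\pi}}\int_0^\infty v^{a-1/2}e^{-a(v-1)-b(v-1)^2/2}\,dv .
\end{equation}
In particular $E(a,0)=(e/a)^a\,\Gamma(a+\frac12)/\sqrt{2\pi}$, and we set $E(\infty,0)=1$. If $\eta\ge0$ let $E_n(t)=1$. If $\eta<0$ let $E_n(t)=E(a,b)$, where
\begin{equation}\label{ab}
a=\frac12\coth|\eta|,\qquad b=\frac{af}{1-f},\qquad f=\frac{\kappa\,g(\eta)^2}{W\,g(\omega)^2}\in(0,1).
\end{equation}

\noindent\emph{A factor independent of $t$.} Define polynomials by $P_0=1$ and $P_{n+1}(z)=2zP_n(z)-\frac n{n+1}P_{n-1}(z)$. With $a_0=\frac12\coth(\omega^+)\in(\frac12,\infty]$, let
\begin{equation}\label{S}
\begin{split}
S_n&=2\sqrt{\pi m}\;E(a_0,0)\,(c_0^2-\kappa^2)^{1/4}P_n(c_0)\,e^{-\bar\Psi},\\
\bar\Psi&=\Big(m-\frac12\Big)\bar\eta+\frac{c_0}2\int_{\bar\eta}^\infty\frac{dv}{\cosh v-c_0}.
\end{split}
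\end{equation}
For $\rho\le1$ this depends on $n$ alone.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $\rho>0$, $n\ge0$ and $t\ge0$,
\[
\bigg|\log\frac{p_n(t)}{S_n\,E_n(t)\,F_n(t)}\bigg|\le\frac C{\sqrt\Theta},\qquad
\Theta=1+n+\rho^{1/3}t^{2/3}+(\rho-1)^+t .
\]
\end{theorem}

We shall see that $S_n$ and $E_n(t)$ lie between positive absolute constants. Hence $F_n(t)$ alone gives $p_n(t)$ up to an absolute factor, for all values of the parameters. Since $\Theta$ increases with $t$, integration also gives $\Pr[\mathbf V>t\,|\,\mathbf N=n]$ with the same error bound. In each range of \cite{ZK} with $n+t\to\infty$ we have $\Theta\to\infty$, so the formula is asymptotically exact there. In the one remaining range, $n,t=O(1)$, it is a two-sided bound.

The next result shows that the orders $n^{-1/2}$ and $t^{-1/3}$ cannot be improved for this formula.

\begin{theorem}\label{sharp}
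For fixed $\rho<1$, the ratio $p_n(t)/(S_nE_n(t)F_n(t))$ equals
\begin{enumerate}
\item $\displaystyle 1-\frac1{16\sqrt n}+O(n^{-1})$ when $t=0$ and $n\to\infty$;
\item $\displaystyle 1+\frac5{18\pi}\Big(\frac\pi{2s}\Big)^{1/3}+O(t^{-2/3})$ when $n=0$ and $t\to\infty$.
\end{enumerate}
\end{theorem}

The formula simplifies in particular ranges. We record two of them.

\begin{theorem}\label{cases}
The conditional density has the following asymptotic forms.
\begin{enumerate}
\item Fix $D\ge1$ and let $m\to\infty$ with $D^{-1}\le sm^{-3/2}\le D$ and $\omega\le Dm^{-1/2}$. Define $\xi>\omega$ and $\beta=1/m-\xi^2$ by
\[
s=\int_\omega^\xi\frac{dv}{(v^2+\beta)^2},\qquad v^2+\beta>0\text{ on }[\omega,\xi].
\]
Put $W_0=1+4\xi m^{-2}\int_\omega^\xi(v^2+\beta)^{-3}dv$ and $\chi(\omega)=\frac\omega2+\frac1\omega-\frac12\coth\frac\omega2$, with $\chi(0)=0$. Then, uniformly,
\begin{multline*}
p_n(t)=\frac{1+O(m^{-1/2})}{\sqrt{m^3\,(2\cosh\omega-2+\beta)\,W_0}}\\
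\times\exp\Big\{m(\xi-\omega)-s(2\cosh\omega-2+\beta)-\int_\omega^\xi\frac{dv}{v^2+\beta}+\chi(\omega)\Big\}.
\end{multline*}
\item Fix $\rho>1$ and put $\alpha=\rho/(\rho-1)$. As $n+t\to\infty$ in any manner,
\[
p_n(t)=\frac{\Gamma(\alpha)\,\alpha^{\alpha-1}\rho^{-n/2}P_n(c_0)}{\big(n+1+(\rho-1)t\big)^{\alpha}}\Big(1+O\big((n+t)^{-1/2}\big)\Big).
\]
\end{enumerate}
\end{theorem}

The range of item 1 contains those of case 4 in both Theorems 2.2 and 2.3 of \cite{ZK}, and extends through $\rho=1$ into slight overload. The sub-cases (a), (b), (c) of \cite{ZK} correspond to $\beta\le0$, to $\xi<0<\beta$, and to $\xi\ge0$. For fixed $n$, item 2 reduces to the tail found in \cite{ZLK}.

\section{Preliminary estimates and an exact representation}

We write $x\lesssim y$ for $x=O(y)$, and $x\asymp y$ for $x\lesssim y\lesssim x$. Implied constants are absolute unless we say otherwise. The letter $k$ denotes a positive absolute constant that may change from line to line. Note that $g(\eta)=\cosh\eta/(2m)$.

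Let $v_*$ be the point of $[\omega,\eta]$ nearest to $0$, and put
\[
L=\frac{\cosh v_*}{2g(v_*)}=\max_{\omega\le v\le\eta}\frac{\cosh v}{2g(v)}\ \ge m .
\]
Since $g(v_*)>0$, we have $\cosh\eta\le2\cosh v_*$.

\begin{lemma}\label{geom}
Let $m\ge1$ be real.
\begin{enumerate}
\item[(i)] We have $W\ge1-\kappa+\kappa g(\eta)^2/g(\omega)^2$. If $\eta\ge0$, this also holds with $v_*$ in place of $\omega$. If $\eta\le0$, then $W\le1$. Equation \eqref{saddle} has a unique solution.
\item[(ii)] We have $I_j\lesssim L^{j-1/2}(\cosh v_*)^{1-j}$ for $j=2,3$, and $\Theta\lesssim L$.
\item[(iii)] If $-Dm^{-1/2}\le\eta<0$, then $W\gtrsim1$, with a constant depending on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $v\le\eta$ we have $\cosh v\tanh\eta\ge\sinh v=g'(v)$. Insert this in $I_3\tanh\eta$ and integrate. When $\eta\ge0$ we may first discard the part $v<v_*$. The bound $W\le1$ is clear. Next, $dI_2/d\eta=W\cosh\eta/g(\eta)^2>0$. Also $I_2\to\infty$ as $\eta\uparrow\bar\eta$, because $g(\omega^+)\to0$.

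(ii) On $[\omega,\eta]$ the ratio $\cosh v/(\cosh v_*\cosh(v-v_*))$ lies in $[1,2]$. Hence
\[
I_j\le2(\cosh v_*)^{1-j}\int_{\mathbb R}\frac{\cosh v\,dv}{(\frac1{2L}+\cosh v-1)^j}\lesssim(\cosh v_*)^{1-j}L^{j-1/2}.
\]
In particular $s^{2/3}\lesssim L$. If $\rho>1$, then $(\rho-1)t=\frac12I_2\sinh\omega\le\frac12c_0\int_\omega^\eta g'g^{-2}dv\le L$.

(iii) Extend the integral $I_3$ to $-\infty$. Since $2g(\eta)^2\int_{-\infty}^\eta|\sinh v|\,g^{-3}dv=1$,
\[
W\ge2g(\eta)^2\int_{-\infty}^\eta\frac{(\tanh\eta-\tanh v)\cosh v}{g(v)^3}\,dv .
\]
Keep only the range $m^{-1/2}\le\eta-v\le2m^{-1/2}$, where $g\lesssim1/m$.
\end{proof}

Laplace's method applies to \eqref{E} with large parameter $a+b$, uniformly in $a/(a+b)\in[0,1]$. With continuity and positivity on bounded sets, it gives
\begin{equation}\label{Ebd}
E(a,b)\asymp1,\qquad E(a,b)=1+O\big((a+b)^{-1}\big)\qquad(a\ge\tfrac12,\ b\ge0).
\end{equation}

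Put $q_n(s)=r^ne^{(1+\rho)t}p_n(t)$. Then \eqref{ode} becomes
\[
q'=\cJ q,\qquad(\cJ q)_n=q_{n+1}+\frac n{n+1}q_{n-1},\qquad q_n(0)=\frac{r^n}m .
\]
The same change turns $F_n(t)$ into
\begin{equation}\label{qt}
\tilde q_n(s)=\frac{e^\Psi}{rm}\sqrt{\frac{g(\eta)}{g(\omega)W}},\qquad\Psi=2cs+m\eta-\frac12I_1 .
\end{equation}

\begin{lemma}\label{small}
If $L\le L_0$, then $q_n(s)\asymp\tilde q_n(s)$, with constants depending only on $L_0$.
\end{lemma}

\begin{proof}
Here $g(v)\asymp\cosh v$ on $[\omega,\eta]$, and $\rho\le e^{2\eta}\lesssim1+\rho$. Lemma \ref{geom} gives $W\asymp1$ and $s\cosh\eta\lesssim1$. Moreover
\[
I_1+\log\frac{g(\eta)}{g(\omega)}=\int_\omega^\eta\frac{e^v}{g(v)}\,dv=O(1).
\]
Thus $\tilde q_n\asymp e^{m\eta}\cosh\eta/(r\cosh\omega)\asymp e^{n\eta}$. Because $\cJ$ has nonnegative entries,
\[
\max\Big(\frac{r^n}m,\frac{s^n}{m!}\Big)\le q_n(s)\le e^{n\eta+2s\cosh\eta}.
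\]
It remains to see that $e^\eta\lesssim r+s$. This is clear for $\rho\ge1$. For $\rho<1$ it follows from $s\gtrsim\int_\omega^\eta dv/\cosh v\gtrsim e^\eta-r$.
\end{proof}

The operator $\cJ$ is self-adjoint on $\ell^2$ with weights $n+1$, and its spectrum lies in $[-2,2]$. Let $e_0,e_1,\dots$ be the coordinate vectors and put $Q_n(z)=((2z-\cJ)^{-1}e_0)_n$. The recurrence for $P_l$ gives a first order differential equation for its generating function, with solution
\[
G(y,z)=\sum_{l\ge0}P_l(z)y^l=\frac1{(1-2zy+y^2)\,w(y)},\qquad
w(y)=\exp\Big\{-\int_0^y\frac{x\,dx}{1-2zx+x^2}\Big\}.
\]

\begin{lemma}\label{exact}
Let $\rho<1$ and $n\ge1$.
\begin{enumerate}
\item[(i)] For real $z>1$, $\ Q_n(z)=\int_0^{z-\sqrt{z^2-1}}y^nw(y)\,dy$.
\item[(ii)] On a vertical line with $\Re z>1$, $|(z+1)^2Q_n(z)|$ is nonincreasing in $|\Im z|$.
\item[(iii)] If $\mathcal C$ is an upward contour with vertical ends that meets the real axis only in $(1,\cosh\omega)$, then
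\begin{equation}\label{contour}
q_n(s)=\frac1{\pi i}\int_{\mathcal C}e^{2zs}\,G(r,z)\,Q_n(z)\,dz .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integrating the derivative of $y^n(1-2zy+y^2)w(y)$ shows that the integrals, taken for all $n\ge0$, solve $(2z-\cJ)Q=e_0$. They decay geometrically in $n$, so they are the resolvent entries.

(ii) Let $x_1\ge x_2\ge\cdots$ be the eigenvalues of $\cJ/2$ truncated to $\{0,\dots,l\}$, and $y_1\ge y_2\ge\cdots$ those for $\{n+1,\dots,l\}$. They lie in $[-1,1]$, and $y_j\le x_j$ by interlacing. By Cramer's rule the truncated resolvent entry is a constant times $\prod(z-y_j)/\prod(z-x_j)$, with $m\ge2$ more factors in the denominator. If $y\le x<\Re z$, both $|z-y|/|z-x|$ and $1/|z-x|$ are nonincreasing in $|\Im z|$. This proves the claim for the truncations, which converge strongly as $l\to\infty$.

(iii) By induction $P_l(\cJ/2)e_0=e_l/(l+1)$. The series for $G(r,z)$ converges uniformly near $[-1,1]$, so $q(s)=e^{s\cJ}G(r,\cJ/2)e_0$. Cauchy's formula gives \eqref{contour} for a small loop around $[-1,1]$. The function $G(r,z)$ is analytic off $[\cosh\omega,\infty)$ and bounded outside any uniform neighborhood of this half-line. Also $Q_n(z)=O(|z|^{-m})$ at infinity. So the loop may be opened into $\mathcal C$.
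\end{proof}

\section{Asymptotic results from the contour integral}

\begin{proposition}\label{sub}
There are absolute constants $\varepsilon\in(0,\frac12)$ and $m_0$ such that, if $m\ge m_0$, $s>0$, $\eta<0$ and $2m(1-c)\le\varepsilon/5$, then
\[
q_n(s)=\tilde q_n(s)\big(E(a,b)+O(m^{-1/2})\big).
\]
\end{proposition}

The proof occupies this section. Write
\[
X_0=\cosh\omega,\quad X_1=\cosh\eta,\quad g_j=X_j-c,\quad d=X_1-1,\quad\theta=g_1/d,\quad M=2m-1 .
\]
Then $c=Mg_1$ and $g_0\ge g_1$. Let $\hat a(X)=X/(2\sqrt{X^2-1})$, so that $a=\hat a(X_1)$. The hypothesis gives $1-c\le\varepsilon g_1/5$, and hence
\begin{equation}\label{sizes}
\theta\le\frac{10}9,\qquad1-c<\frac{\varepsilon d}4,\qquad a^2\asymp\frac{X_1}d=2m\theta\lesssim m .
\end{equation}

\paragraph{Factorization.} In the integrals defining $G$ and $Q_n$, substitute $X=(y+1/y)/2$. In the one for $Q_n$, then put $X=z(1+v/M)$. For real $z\in(1,X_0)$ this yields
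\begin{equation}\label{factor}
G(r,z)=\frac{e^{\varphi_G(z)}}{2r\sqrt{X_0-z}},\qquad Q_n(z)=\frac{2e^{\varphi_Q(z)}}{\sqrt{Mz}}\,K(z),
\end{equation}
where
\begin{align*}
\varphi_G(z)&=-\tfrac12\log(X_0-z)+\int_{X_0}^\infty\frac{\hat a(X)-\frac12}{X-z}\,dX,\\
\varphi_Q(z)&=-m\arccosh\frac z\kappa+\tfrac12\log\Big(\frac z\kappa-z\Big)-\int_{z/\kappa}^\infty\frac{\hat a(X)-\frac12}{X-z}\,dX,\\
K(z)&=\int_0^\infty\frac{A(v,z)}{\sqrt v}\exp\Big\{-\int_1^v\Big(1-\frac1u\Big)A(u,z)\,du\Big\}dv,
\end{align*}
and $A(v,z)=\frac12\big((1+v/M)^2-z^{-2}\big)^{-1/2}$. Differentiation gives
\begin{equation}\label{der}
\varphi_G'=\int_{X_0}^\infty\frac{\hat a(X)\,dX}{(X-z)^2},\qquad
\varphi_Q'=-\int_{z/\kappa}^\infty\frac{\hat a(X)\,dX}{(X-z)^2},\qquad
\varphi_Q''=\frac4{z^2}\int_{1/\kappa}^\infty\frac{\hat a(zu)^3\,du}{(u-1)^2}.
\end{equation}
Let $\varphi(z)=2zs+\varphi_G(z)+\varphi_Q(z)$. Then
\[
\varphi(c)=\Psi,\qquad\varphi'(c)=2s-\tfrac12I_2=0,\qquad\sigma^{-2}:=\varphi''(c)=\frac{aW}{\kappa g_1^2},
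\]
the last by the formula for $dI_2/d\eta$. Put $\nu=\sigma/g_0$ and $\mu=\sigma/d$. The range $X_1\le cu\le X_1+g_1$ in \eqref{der} shows that $\varphi_Q''(c)\gtrsim a^3/(X_1g_1)\asymp m/(ad^2)$. Using also $\varphi_G''(c)>0$ and $W\le1$, we get
\begin{equation}\label{munu}
a\nu^2=f<1,\qquad\mu\lesssim\sqrt{a/m},\qquad d^2\varphi_Q''(c)\gtrsim\sqrt m,\qquad\sigma\gtrsim X_1m^{-5/4}.
\end{equation}

\paragraph{The inner integral.} Let $v_0=0$ if $\theta\le\frac12$, and $v_0=\frac12$ otherwise. Let $\tilde K$ be the part of $K$ with $v>v_0$. For these $v$,
\[
c(1+v/M)-1=d+(v-1)g_1\gtrsim d+vg_1 .
\]
Replacing $c$ by a point $z$ of the disc $\mathbb D=\{|z-c|\le\varepsilon_0d\}$ changes the left side by at most $\varepsilon_0(d+2vg_1)$. So for small $\varepsilon_0$ the functions $A(v,\cdot)$ and $\varphi_Q$ are analytic in $\mathbb D$, and
\begin{equation}\label{disc}
A(v,z)=A(v,c)(1+O(\varepsilon_0)),\qquad\varphi_Q''(z)=\varphi_Q''(c)(1+O(\varepsilon_0)).
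\end{equation}
Fix $\varepsilon_0\le\frac14$ so that both error terms are at most $\frac14$ in modulus. We shall take $\varepsilon\le\varepsilon_0/2$.

Write $A(v)=A(v,c)$, so that $A(1)=\kappa a$. For $v>v_0$ we have $A\lesssim a$, and the first two derivatives of $\log A$ are $O(\theta)$. Also $A\gtrsim a$ for $v\le2$, and $A\gtrsim a(v+v^2/M)^{-1/2}$ for $v\ge2$. Hence $T(v)=\int_1^v(1-1/u)A(u)\,du$ satisfies $T\gtrsim a(v-1)^2$ for $v\le2$. If $m_0$ is large, it also satisfies $e^{-T/2}\lesssim e^{-ka}v^{-10}$ for $v\ge2$. Therefore
\begin{equation}\label{mom}
\int_{v_0}^\infty\frac a{\sqrt v}\,e^{-T(v)/2}\,|v-1|^j(1+|\log v|)^2\,dv\lesssim a^{(1-j)/2},\qquad0\le j\le6 .
\end{equation}
By \eqref{disc}, $\tilde K$ is analytic and $O(\sqrt a)$ in $\mathbb D$.

If $A$ is replaced by the constant $\kappa a$, then $K$ becomes $\sqrt{2\pi\kappa a}\,E(\kappa a,0)$, and \eqref{mom} still holds. When $v_0=\frac12$ we have $a\asymp\sqrt m$, so the part $v<v_0$ of this gamma integral is exponentially small. Let $e^R$ be the ratio of the true integrand to the gamma integrand. Taylor's formula gives
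\[
R=k_1(v-1)+k_3(v-1)^3+O\big(\theta(v-1)^2+a\theta(v-1)^4(1+|\log v|)\big),
\]
with $k_1=O(\theta)$ and $k_3=O(a\theta)$. It also gives $|R|\lesssim\theta|v-1|+a\theta|v-1|^3(1+|\log v|)$. Under the normalized gamma integrand, $v-1$ and $(v-1)^3$ have means $O(a^{-1})$ and $O(a^{-2})$. Now use \eqref{mom} and
\begin{equation}\label{expineq}
|e^R-1-R|\le|R|^2\max(1,|e^R|).
\end{equation}
The two integrals differ by a relative amount $O(\theta/a)=O(m^{-1/2})$. Stirling's formula gives $E(\kappa a,0)=E(a,0)+O(1/m)$, so
\begin{equation}\label{inner}
\tilde K(c)=\sqrt{2\pi\kappa a}\,\big(E(a,0)+O(m^{-1/2})\big).
\end{equation}

\paragraph{The contour.} Let $\mathcal C_0$ consist of the two segments joining $c$ to $z_\pm=c+\varepsilon d\,e^{\pm i\pi/3}$. By \eqref{sizes}, $c_1=\Re z_\pm>1+\varepsilon d/4$. For $z=c+\zeta$ on $\mathcal C_0$,
\[
\varphi_G(z)-\varphi_G(c)-\varphi_G'(c)\zeta=\int_{X_0}^\infty\frac{\hat a(X)}{(X-c)^2}\,\frac{\zeta^2}{X-z}\,dX .
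\]
The argument of $\zeta^2/(X-z)$ lies in $[2\pi/3,4\pi/3]$. So the real part of the integral is at most $-\frac14\varphi_G''(c)|\zeta|^2/(1+|\zeta|/g_0)$. With \eqref{disc}, and with $\zeta=\sigma x$, we obtain
\begin{equation}\label{decay}
\Re\big(\varphi(z)-\varphi(c)\big)\le-\frac{\varphi_Q''(c)|\zeta|^2}8-\frac{\varphi_G''(c)|\zeta|^2}{4(1+\nu|x|)}\le-\frac{k|x|^2}{1+|x|}.
\end{equation}
We claim that \eqref{contour} may be restricted to $\mathcal C_0$, with $\tilde K$ in place of $K$, at a cost $O(\tilde q_ne^{-k\sqrt m})$. To measure errors, note that
\begin{equation}\label{norm}
\tilde q_n=\frac{2\sigma e^{\varphi(c)}}r\sqrt{\frac{\kappa a}{g_0Mc}} .
\end{equation}

If $\theta\le\frac12$, then $c\ge1+d/2$ and $K=\tilde K$. We take for $\mathcal C$ the contour $\mathcal C_0$, continued vertically from $z_\pm$.

If $\theta>\frac12$, the saddle point $c$ may lie on the spectrum, and we start from the line $\Re z=c_1<X_0$. In this case $a\asymp\sqrt m$ and $d\asymp1/m$. By \eqref{der}, $\varphi$ is analytic in $\mathbb D$ with $\varphi''=O(m^{5/2})$. On the segment $[z_-,z_+]$ we therefore have $|\varphi(z)-\varphi(c)|\lesssim\varepsilon^2\sqrt m$. On this segment $\Re((1+v/M)^2-z^{-2})\gtrsim\varepsilon/m$, so $\Re A(v,z)>0$ and $|A(v,z)|\lesssim\sqrt{m/\varepsilon}$ for all $v>0$. By \eqref{disc}, $\Re A(v,z)\gtrsim\sqrt m$ for $\frac12<v<1$. Hence
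\[
|K-\tilde K|\lesssim\sqrt{m/\varepsilon}\;e^{-k\sqrt m},
\]
with $k$ independent of $\varepsilon$. We now fix $\varepsilon$ so small that this decay outweighs $e^{O(\varepsilon^2\sqrt m)}$. Then we may replace $K$ by $\tilde K$ on the segment, and deform the segment into $\mathcal C_0$.

In both cases it remains to bound the vertical half-lines. There $|\Im z|=\tau\ge\sqrt3\,h$, where $h=\varepsilon d/2$, and
\[
\partial_\tau\log|G(r,c_1+i\tau)|=-\tau\int_{X_0}^\infty\big(\hat a(X)+\tfrac12\big)\frac{2(X-c_1)}{((X-c_1)^2+\tau^2)^2}\,dX .
\]
This is negative if $X_0\ge c_1$. Suppose that $X_0<c_1$. Then the negative part of the integral is at most $(a+\frac12)h^2/(\tau^2(\tau^2+h^2))$ in size. Since $\hat a\ge a/2$ on $[X_1,X_1+d]$, the range $c_1\le X\le c_1+2h$ contributes at least $2(a+\frac12)h^2/(\tau^2(\tau^2+4h^2))$. The second quantity is the larger, because $\tau^2\ge2h^2$. Thus $|G|$ decreases along the half-lines. By Lemma \ref{exact}(ii), their contribution is $O(X_1)$ times the modulus of the integrand at $z_+$. This is $O(\tilde q_ne^{-k\sqrt m})$ by \eqref{munu}, \eqref{decay} and \eqref{norm}. The claim follows.

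\paragraph{The outer integral.} Put $z=c+\sigma x$. We have shown that
\[
\frac{q_n}{\tilde q_n}=\frac1{i\sqrt{2\pi}}\int\mathcal K(x)Z(x)\,dx+O(e^{-k\sqrt m}),
\]
where the path is the image of $\mathcal C_0$, and
\[
\mathcal K(x)=\sqrt{\frac cz}\,\frac{\tilde K(z)}{\sqrt{2\pi\kappa a}},\qquad Z(x)=\frac{e^{\varphi(z)-\varphi(c)}}{\sqrt{1-\nu x}} .
\]
Cauchy's estimates give $\mathcal K(x)=\mathcal K(0)+\mathcal K'(0)x+O(\mu^2|x|^2)$, with $\mathcal K'(0)=O(\mu)$. We compare $Z$ with
\[
Z_0(x)=(1-\nu x)^{-a-1/2}\exp\{-a\nu x+(1-f)x^2/2\}.
\]
The proof of \eqref{decay}, with $\hat a$ constant, applies to $Z_0$. So $Z$ and $Z_0$ are both $O(e^{-k|x|})$ on the path.

Write $Z=Z_0e^R$. Then $R(0)=R'(0)=R''(0)=0$, and for $j=3,4$,
\[
R^{(j)}(x)=\sigma^j\Big[\varphi_Q^{(j)}(z)+j!\int_{X_0}^\infty\frac{\hat a(X)-a}{(X-z)^{j+1}}\,dX\Big].
\]
Here $\varphi_Q^{(j)}=O(\sigma^{-2}d^{2-j})$ by \eqref{disc}. Also $|\hat a(X)-a|\le(X-c)\,a/d$ and $|X-z|\gtrsim X-c$. Thus $R'''=O(\mu)$ and $R''''=O(\mu^2+\mu\nu)$. By \eqref{munu}, each of $\mu^2$, $\mu\nu$ and $\mu a^{-1/2}$ is $O(m^{-1/2})$. So \eqref{expineq} gives
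\[
\mathcal KZ=\big(\mathcal K(0)+k_1x+k_3x^3\big)Z_0+O\big(m^{-1/2}e^{-k|x|}\big),
\]
with new coefficients $k_1,k_3=O(\mu)$. The path has length $\gtrsim m^{1/4}$, so on the right we may extend it to the full rays $\arg x=\pm\pi/3$. On these rays $Z_0'/Z_0=x+O(a^{-1/2}(1+|x|^2))$. Integration by parts then shows that $\int xZ_0\,dx$ and $\int x^3Z_0\,dx$ are $O(a^{-1/2})$. The odd terms therefore contribute $O(m^{-1/2})$.

Finally, turn the rays to the imaginary axis and insert
\[
(1-\nu x)^{-a-1/2}=\frac{a^{a+1/2}}{\Gamma(a+\frac12)}\int_0^\infty v^{a-1/2}e^{-av(1-\nu x)}dv .
\]
The integral over $x$ becomes Gaussian, and we find $\int Z_0\,dx=i\sqrt{2\pi}\,E(a,b)/E(a,0)$. Together with \eqref{inner} and \eqref{Ebd}, this proves Proposition \ref{sub}.

\section{Asymptotic results from a comparison principle}

We now treat the remaining region, which includes all $\rho\ge1$. Let $m\ge1$ be real and $s>0$. Put
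\[
\gamma=c_0-c,\qquad\delta=\frac{2m\gamma}{c_0},\qquad H=\frac m\delta=\frac{c_0}{2\gamma}.
\]
With a large constant $H_0$ to be chosen, let
\[
\Omega^+=\{\eta\ge0\text{ or }\delta\ge\varepsilon/10\},\qquad
\Omega=\{\eta\ge0\text{ or }\delta>\varepsilon/5\}\cap\{H>H_0\}.
\]
In $\Omega^+$ we have $0<\delta\le1$, $\cosh\eta\asymp c_0$ and $|\eta-\bar\eta|\lesssim m^{-1/2}$. Also $\gamma\le g(v)$ on $[\omega,\eta]$. If $\eta\ge0$, then $H=L$. If $\eta<0$, then $|\eta|\lesssim m^{-1/2}$ and $L=m\le H\lesssim m$.

Write $\tilde q_n=r^{-1}m^{-1/2}e^{\Psi+\ell}$, and put
\[
J=2g(\eta)^2I_3,\qquad V=2\kappa\sinh\eta,\qquad\bar\ell=-\tfrac12\log(\kappa\sinh\bar\eta),\qquad\cD=m\,\partial_m .
\]
Differentiating \eqref{saddle} at fixed $s$ gives
\begin{equation}\label{Deta}
\cD\eta=-\frac J{2mW},\qquad\cD c=\frac{g(\eta)}W .
\end{equation}
Regarded as a function of independent variables $\eta$ and $c$, $\Psi$ is stationary in both. So $\partial_m\Psi=\eta$ and $\partial_s\Psi=2c$, and similarly $\partial_m\bar\Psi=\bar\eta$. It follows that $\partial_s\eta=2\partial_mc$. By \eqref{Deta}, $e^{2\ell}=-\partial_m\log g(\omega)$. Hence
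\begin{equation}\label{transport}
\partial_sc=V\partial_mc,\qquad\partial_s\ell=V\partial_m\ell+\tfrac12\partial_mV .
\end{equation}
Since $c_0^2-\kappa^2\gtrsim c_0^2/m$, direct differentiation gives $\cD^j\bar\eta=O(m^{-1/2})$ and $\cD^j\bar\ell=O(1)$ for $j=1,2$.

\begin{lemma}\label{jets}
In $\Omega^+$,
\begin{align}
\partial_m^j(\eta-\bar\eta)&=O(\delta m^{-1/2-j}),&&j=0,1,2,\label{j1}\\
\partial_m^j(\ell-\bar\ell)&=O(\delta m^{-j}),&&j=1,2,\label{j2}\\
\partial_m^j\log H&=O(\delta m^{-j}),&&j=1,2.\label{j3}
\end{align}
\end{lemma}

\begin{proof}
Let $h=g(\eta)/(\gamma W)$ and $\hat J=J/(\sqrt m\,W)$. By Lemma \ref{geom}(i) and (iii), $h$ and $1/W$ are $O(\delta)$. We check that $\hat J$ is bounded. If $L\le2m$, then $J\lesssim\sqrt m$ by Lemma \ref{geom}(ii). If $L>2m$, then $\eta>0$ and $\cosh\eta\ge1+1/(4m)$, so $J/W\le1/(\kappa\tanh\eta)\lesssim\sqrt m$.

Consider the algebra generated by the bounded functions
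\[
m^{-1/2},\quad\frac1\kappa,\quad\frac1W,\quad\tanh\eta,\quad\hat J,\quad h,\quad\frac\gamma{g(\eta)},\quad\frac\gamma{g(\omega)},\quad
R_j=\frac{\gamma^jI_{3+j}}{I_3}\quad(j\ge0).
\]
From \eqref{Deta} we compute
\begin{gather*}
\cD\eta=-\tfrac12m^{-1/2}\hat J,\qquad\cD\log\gamma=-h,\qquad\cD\log g(\omega)=-\frac{h\gamma}{g(\omega)},\\
\cD\log g(\eta)=\tanh\eta\;\cD\eta-1,\qquad
\frac{\gamma^j\,\cD I_{3+j}}{I_3}=-\frac2W\Big(\frac\gamma{g(\eta)}\Big)^j+(3+j)hR_{j+1},\\
\cD\log W=\Big(1-\frac1W\Big)\cD\log(\kappa J)-\frac\kappa2(1-\tanh^2\eta)\hat J^2 .
\end{gather*}
So $\cD$ maps the algebra into itself. It also preserves the ideal generated by $h$ and $1/W$, each element of which is $O(\delta)$. This proves \eqref{j3}. It also gives $\cD^j\eta=O(m^{-1/2})$ and $\cD^j\ell=O(1)$ for $j=1,2$. Thus \eqref{j1} and \eqref{j2} hold when $\delta\ge\varepsilon/10$.

Otherwise $\eta\ge0$ and $\delta\le\frac12$, so that $W\ge2$ and $\gamma\le(c_0-\kappa)/2$. For $0\le x\le1$ put $\Delta_x=(c_0-x\gamma)^2-\kappa^2$. Then $\Delta_x\gtrsim c_0^2/m$, and $\cD^j\Delta_x=O(c_0^2/m)$ for $j=1,2$. We have the identities
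\begin{align*}
\bar\eta-\eta&=\gamma\int_0^1\Delta_x^{-1/2}dx,\\
2(\ell-\bar\ell)&=\gamma\int_0^1\frac{c_0-x\gamma}{\Delta_x}\,dx+\log\Big(1-\frac1W\Big)-\log\big(I_3\,g(\omega)\big).
\end{align*}
Now $\cD^j\gamma=O(\gamma)=O(\delta c_0/m)$, while $1/W$ and $\cD\log(I_3g(\omega))$ lie in the ideal. The estimates follow.
\end{proof}

From now on $m=n+1$ is an integer, and $\mathcal I=[m-1,m+1]\cap[1,\infty)$. If $(m,s)\in\Omega$ and $H_0$ is large, then $\mathcal I\times\{s\}\subset\Omega^+$, and $\delta$ varies there by a bounded factor. Indeed, $\partial_mH=O(1)$ as long as we remain in $\Omega^+$. We could leave only at a point $m'$ with $\eta<0$ and $\delta=\varepsilon/10$. Then $m'=\varepsilon H/10$ is large, so $\delta<\varepsilon/5$ between $m$ and $m'$. Since $\delta=1$ wherever $\eta=0$, also $\eta<0$ between $m$ and $m'$. This contradicts $(m,s)\in\Omega$.

\paragraph{The residual.} Call a pair $(x,y)$ of complex functions on $\mathcal I$ \emph{admissible} if it satisfies \eqref{j1} and \eqref{j2} in place of $(\eta,\ell)$, with $\delta$ replaced by $1$. For such a pair let
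\[
\beta^+=\sqrt{\tfrac m{m+1}}\,\exp\int_m^{m+1}(x+y'),\qquad
\beta^-=\sqrt{\tfrac{m-1}m}\,\exp\int_m^{m-1}(x+y'),
\]
with $\beta^-=0$ for $m=1$. Taylor's formula gives $\beta^\pm=\kappa e^{\pm x}(1+\frac12x'\pm y')+O(c_0m^{-2})$, the functions being evaluated at $m$. Therefore
\begin{equation}\label{res0}
2\kappa\cosh x+2\kappa y'\sinh x+(\kappa\sinh x)'-\beta^+-\beta^-=O(c_0m^{-2}).
\end{equation}
For the pair $(\bar\eta,\bar\ell)$ the first three terms add up to $2c_0$.

Put $\lambda_n=S_{n+1}/S_n$, $\bar B_n^+=P_{n+1}(c_0)/P_n(c_0)$ and $\bar B_n^-=2c_0-\bar B_n^+$. Then $\bar B_0^-=0$ and $\bar B_n^-=n/(m\bar B_{n-1}^+)$. Induction gives
\begin{equation}\label{Bbar}
0\le\bar B_n^-\le1-m^{-1/2},\qquad\bar B_n^+\ge2c_0-1+m^{-1/2}.
\end{equation}

\begin{lemma}\label{Slem}
Uniformly in $\rho$, $\log\lambda_n=O(m^{-3/2})$ and $\log S_n=O(m^{-1/2})$.
\end{lemma}

\begin{proof}
For the pair $(\bar\eta,\bar\ell)$, the definition \eqref{S} says that $\bar B_n^+=\lambda_n\beta^+$ and $\bar B_n^-=\beta^-/\lambda_{n-1}$. Here $\beta^+\asymp c_0$, so $\lambda_n\asymp1$. Also $\beta^+\ge1$ for large $m$, because $\bar\eta\gtrsim m^{-1/2}$. Equation \eqref{res0} reads $\beta^+(\lambda_n-1)=\bar B_n^-(\lambda_{n-1}-1)+O(c_0m^{-2})$. Hence for large $m$,
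\[
|\lambda_n-1|\le(1-m^{-1/2})|\lambda_{n-1}-1|+O(m^{-2}),
\]
and the first claim follows by induction. The second follows by summation once we know that $S_n\to1$ for each fixed $\rho$.

Let $\rho\le1$. Since $G(y,1)=e^{y/(1-y)}/(1-y)$, the number $P_n(1)$ is the value at $-1$ of the $n$th Laguerre polynomial. Perron's expansion (see \cite{DHM}) states that
\[
P_n(1)=\frac{e^{2\sqrt n-1/2}}{2\sqrt\pi\,n^{1/4}}\Big(1+\frac{31}{48\sqrt n}+O(n^{-1})\Big).
\]
Also
\[
\bar\Psi=(m-\tfrac12)\bar\eta+\sqrt{m-\tfrac14}-\tfrac12=2\sqrt m-\frac12-\frac5{12\sqrt m}+O(m^{-3/2}).
\]
Thus
\begin{equation}\label{S16}
S_n=1+\frac1{16\sqrt n}+O(n^{-1})\qquad(\rho\le1).
\end{equation}

Let $\rho>1$ and $\alpha=a_0+\frac12=\rho/(\rho-1)$. Then $G(y,c_0)=(1-ry)^{-\alpha}(1-y/r)^{\alpha-1}$, and Darboux's method gives $P_n(c_0)\sim r^n(n/\alpha)^{\alpha-1}/\Gamma(\alpha)$. For $x>u>0$,
\begin{equation}\label{closed}
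\int_x^\infty\frac{dv}{\cosh v-\cosh u}=\frac1{\sinh u}\log\frac{1-e^{-x-u}}{1-e^{u-x}} .
\end{equation}
As $\bar\eta=\omega+a_0/m+O(m^{-2})$, this gives $e^{\bar\Psi}\sim r^{m-1/2}(em/(\alpha a_0))^{a_0}$. Finally $(c_0^2-1)^{1/2}=r/(2\alpha)$. Substitution in \eqref{S} yields $S_n\to1$.
\end{proof}

Let $u_n=S_n\tilde q_n$ and $U=q_n/u_n$. Define
\begin{gather*}
B^+=\frac{u_{n+1}}{u_n},\qquad B^-=\frac{n\,u_{n-1}}{m\,u_n},\qquad\cR=\partial_s\log u_n-B^+-B^-,\\
\cA\psi(m)=B^+\big(\psi(m+1)-\psi(m)\big)+B^-\big(\psi(m-1)-\psi(m)\big).
\end{gather*}
Then $q'=\cJ q$ becomes
\begin{equation}\label{Ueq}
\partial_sU=\cA U-\cR U .
\end{equation}
By \eqref{transport}, $\cR$ is the value at $(\eta,\ell)$ of the left side of \eqref{res0}, after $\beta^+$ is replaced by $\lambda_n\beta^+$ and $\beta^-$ by $\beta^-/\lambda_{n-1}$. Call this modified expression $\cR(x,y)$. It vanishes at $(\bar\eta,\bar\ell)$, so the modification is $O(c_0m^{-2})$ at that pair. At any other admissible pair, $\beta^\pm$ differ from their values there by $O(c_0m^{-1/2})$. By Lemma \ref{Slem}, $\cR(x,y)=O(c_0m^{-2})$ for all admissible pairs.

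Let $(m,s)\in\Omega$. By Lemma \ref{jets}, the pair $(\bar\eta,\bar\ell)+\zeta(\eta-\bar\eta,\ell-\bar\ell)$ is admissible for complex $|\zeta|\le1/\delta$. The Schwarz lemma in $\zeta$ now gives
\begin{equation}\label{res}
|\cR|\le C_1\frac{c_0\delta}{m^2}=C_1\frac{c_0}{mH}\qquad\text{in }\Omega,
\end{equation}
with $C_1$ absolute. Lemma \ref{jets} also gives, in $\Omega$,
\begin{equation}\label{rates}
B^\pm=\bar B_n^\pm+O(c_0\delta m^{-1/2}),\qquad B^+-B^-=V+O(c_0/m).
\end{equation}

\paragraph{A barrier.} With a constant $C_2>0$ to be chosen, let
\[
Y=\frac2{\sqrt H}-\frac{\sqrt m}H+C_2\frac{c_0s}{H^2}.
\]
Since $m\le H$ and $c_0s\lesssim H^{3/2}$, we have $H^{-1/2}\le Y\lesssim(1+C_2)H^{-1/2}$ in $\Omega^+$.

Let $\psi$ be a fixed power of $H$. It is a function of $c$, so $\partial_s\psi=V\partial_m\psi$. By \eqref{j3}, $\partial_m\psi=O(\psi/H)$ and $\partial_m^2\psi=O(\psi/(mH))$. So \eqref{rates} gives $(\partial_s-\cA)\psi=O(c_0\psi/(mH))$. Apply this to the three terms of $Y$. The cross term in $\cA(\sqrt m/H)$ is $O(c_0m^{-1/2}H^{-2})$, and we obtain
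\[
(\partial_s-\cA)Y=\frac{c_0}{mH}\Big[\frac m{c_0}\,\cA\sqrt m+C_2\delta+O\big((1+C_2)H^{-1/2}\big)\Big].
\]
Now $\bar B_n^-\le n/m$, and $\frac nm(\sqrt m-\sqrt{m-1})\le\sqrt{m+1}-\sqrt m$. By \eqref{Bbar} and \eqref{rates},
\[
\cA\sqrt m\ge(\bar B_n^+-1)\big(\sqrt{m+1}-\sqrt m\big)-O(c_0\delta/m)\ge\frac{c_0}m\big(k-O(\delta)\big).
\]
Choose $C_2$ to absorb the term $O(\delta)$, and then choose $H_0$ large. With \eqref{res} we get
\begin{equation}\label{barrier}
(\partial_s-\cA+\cR)Y\ge k\,\frac{c_0}{mH}\qquad\text{in }\Omega .
\end{equation}

\paragraph{Proof of Theorem \ref{main}.} A point of $\Omega^+\setminus\Omega$ either has $L\le H\le H_0$, or has $\eta<0$ and $\delta\le\varepsilon/5$. In the second case $H\asymp m$ and $a\gtrsim\sqrt m$. So Lemmas \ref{small} and \ref{Slem}, Proposition \ref{sub} and \eqref{Ebd} give $|U-1|\lesssim Y$ on $\Omega^+\setminus\Omega$. The same holds at limit points of $\Omega$ with $s=0$, where $U=1/S_n$ and $H\asymp m$.

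Let $\psi=\pm(U-1)-C_3Y$, with $C_3$ a large absolute constant. Then $\psi\le0$ at all the points just considered. By \eqref{Ueq}, \eqref{res} and \eqref{barrier},
\[
\partial_s\psi\le\cA\psi-\cR\psi\qquad\text{in }\Omega .
\]
Fix $\rho$, and let $\psi^*(s)$ be the supremum of $\psi^+$ over the integers $m$ with $(m,s)\in\Omega$, or $0$ if there are none.

The function $\psi^*$ is bounded on bounded intervals. For $\rho<1$, points of $\Omega^+$ with large $m$ have $I_2\gtrsim m^{3/2}$, so only finitely many $m$ are involved. For $\rho\ge1$ every point is in $\Omega^+$ and $\partial_s\log u_n=O(c_0)$. Moreover $p_n(t)\le1/m$, because $1/m$ is a supersolution of \eqref{ode}. So $U$ is bounded in this case too.

Given $(m,s)\in\Omega$, integrate the differential inequality from the last time at which $\psi(m,\cdot)\le0$. The neighbors $m\pm1$ stay in $\Omega^+$, and $B^\pm$ and $\cR$ are $O(c_0)$. Thus $\psi^*(s)\lesssim c_0\int_0^s\psi^*$, and Gronwall's lemma gives $\psi^*=0$. Hence $|U-1|\lesssim H^{-1/2}\le L^{-1/2}$ in $\Omega$. Also $E_n(t)=1+O(L^{-1/2})$ in $\Omega$, by \eqref{Ebd}.

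Every point with $s>0$ and $L>\max(H_0,m_0)$ either lies in $\Omega$ or satisfies the hypotheses of Proposition \ref{sub}. In the latter case $L=m$ and $S_n=1+O(m^{-1/2})$. So the logarithm in Theorem \ref{main} is $O(L^{-1/2})$ for all large $L$. For bounded $L$ it is bounded, by Lemmas \ref{small} and \ref{Slem} and \eqref{Ebd}. Since $\Theta\lesssim L$, the theorem follows for $t>0$, and for $t=0$ by continuity. \qed

\section{Sharpness and limiting cases}

\paragraph{Proof of Theorem \ref{sharp}.} At $t=0$ we have $p_n=F_n=1/m$ and $f=\kappa$, so $a+b=2ma$. Item 1 follows from \eqref{Ebd} and \eqref{S16}.

For item 2 we use Pollaczek's formula \cite{PO}, in the form \cite[(2.9)]{ZK}. For $n=0$ it reads
\[
q_0(s)=\int_0^\pi e^{2s\cos v}\,G(r,\cos v)\,\frac{2e^{v\cot v}\sin v}{1+e^{\pi\cot v}}\,dv .
\]
Near $v=0$ the integrand is a positive constant times $v(1+O(v^2))e^{2s\cos v-\pi\cot v}$. The integral is dominated by the maximum at the small root $v_1$ of $2s\sin^3v_1=\pi$. With $v=v_1x$, the exponent is $2s-(\pi/v_1)(x^2/2+1/x)$ plus an analytic term of size $O(v_1)$ near $x=1$. Two terms of Laplace's method give
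\[
q_0(s)=\mathrm{const}\cdot v_1^{5/2}e^{2s\cos v_1-\pi\cot v_1}\Big(1+\frac{5v_1}{18\pi}+O(v_1^2)\Big).
\]

In \eqref{qt} write $c=\cos v_2$, where $v_2\to0$ as $s\to\infty$. Since $\int_{\mathbb R}dv/g(v)=2(\pi-v_2)/\sin v_2$, the integral $I_1$ equals $2\pi\cot v_2$ plus a function analytic in $(c,\eta)$ near $(1,\bar\eta)$. Differentiating in $c$ gives
\[
I_2=\frac{2\pi}{\sin^3v_2}+O(1),\qquad I_3=\frac{3\pi}{v_2^5}\big(1+O(v_2^2)\big).
\]
So $v_2=v_1+O(v_1^4)$, and $\tilde q_0=\mathrm{const}\cdot v_1^{5/2}e^{2s\cos v_1-\pi\cot v_1}(1+O(v_1^2))$. Theorem \ref{main} fixes the ratio of the two constants, and item 2 follows. \qed

\paragraph{Proof of Theorem \ref{cases}, item 1.} Constants may depend on $D$. If $\eta<0$, then $4s\le\coth|\eta|/g(\eta)$, so $|\eta|\lesssim m^{-1/2}$. If $\eta\ge0$, then $\eta<\bar\eta\lesssim m^{-1/2}$ and $1/\gamma-1/g(\eta)\le4s\tanh\eta$, so $\gamma\gtrsim1/m$. In both cases $L\asymp m$, $W\asymp1$, and $g(v)\gtrsim v^2+1/m$ on $[\omega,\eta]$. Also $S_nE_n(t)=1+O(m^{-1/2})$.

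Let $\beta_1=1/m-\eta^2$. Then $2g(v)=2\cosh v-2+\beta_1+O(m^{-2})$, and
\[
\frac{\cosh v}{2g(v)}=\frac1{v^2+\beta_1}+\chi'(v)+O\Big(\frac1{1+mv^2}\Big).
\]
The range $v<-1$ contributes $O(1)$ to $I_2$ and $I_3$. Hence
\begin{align*}
\tfrac12I_1&=\int_\omega^\eta\frac{dv}{v^2+\beta_1}-\chi(\omega)+O(m^{-1/2}),\\
2^{-j}I_j&=\int_\omega^\eta\frac{dv}{(v^2+\beta_1)^j}+O(m^{j-3/2}),\qquad j=2,3 .
\end{align*}
The integral that defines $\xi$ has $\xi$-derivative $m^2W_0$. This is positive, as in Lemma \ref{geom}(i). Moreover $W_0=W+O(1/m)$ whenever $\xi-\eta=O(m^{-3/2})$. So $\xi$ exists and is unique, $\xi=\eta+O(m^{-3/2})$, and $\beta=\beta_1+O(m^{-2})$. Substitution in \eqref{F} gives the result. \qed

\paragraph{Proof of Theorem \ref{cases}, item 2.} Constants may depend on $\rho$. Here $g(\omega)=\gamma=c_0/(2L)$ with $L\to\infty$, and $\coth v=2a_0+O(g(v))$ for $v\ge\omega$. Taking $g$ as the variable of integration, we find
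\[
2s=a_0\Big(\frac1\gamma-\frac1{g(\eta)}\Big)+O(\log L),\qquad
I_3=a_0\Big(\frac1{\gamma^2}-\frac1{g(\eta)^2}\Big)+O(L).
\]
The first relation gives $L=m+(\rho-1)t+O(\log L)$. The second gives
\[
e^{2(\ell-\bar\ell)}=\frac\gamma{a_0}\big(1+O(1/L)\big)=\frac r{2\alpha L}\big(1+O(1/L)\big).
\]
Let $\bar\Psi(c)$ denote $\bar\Psi$ with $(c_0,\bar\eta)$ replaced by $(c,\eta)$. Then
\[
\Psi=2cs+\frac\omega2+\bar\Psi(c)-\frac c2\int_\omega^\infty\frac{dv}{g(v)} .
\]
The derivative of $\bar\Psi(c)$ is $\frac12\int_\eta^\infty g^{-2}\cosh v\,dv$. Throughout $[c,c_0]$ it equals $a_0/g(\eta)+O(\log L)$. With \eqref{closed} this yields
\[
\Psi-\bar\Psi-2c_0s=\frac\omega2-a_0+a_0\log\frac{\alpha a_0}L+O\Big(\frac{\log L}L\Big).
\]
Insert these estimates in
\[
S_nF_n(t)=2\sqrt\pi\,E(a_0,0)\,r^{-m}P_n(c_0)\,e^{\Psi-\bar\Psi-2c_0s+\ell-\bar\ell}.
\]
The result is $\Gamma(\alpha)\alpha^{\alpha-1}r^{-n}P_n(c_0)L^{-\alpha}(1+O(L^{-1}\log L))$. Since $E_n(t)=1$, Theorem \ref{main} completes the proof. \qed

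\end{document}
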